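\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\FO}{\ensuremath{\mathsf{FO}}}
\newcommand{\FOM}{\ensuremath{\mathsf{FO{+}MOD}}}
\newcommand{\Cc}{\mathscr C}
\newcommand{\M}{\mathbf M}
\newcommand{\mexists}[2]{\exists^{\,#1[#2]}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Direct Proof of Modulo-Counting Quantifier Elimination\\
on Bounded Expansion Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of a theorem of Ne\v set\v ril,
Ossona de Mendez, and Siebertz: on a bounded expansion class, any first-order
formula with modulo counting can be made quantifier-free by adding, in linear
time, vertex colors and pointers that follow edges.

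The proof starts from the definition of bounded expansion. It uses no low
tree-depth coloring, no theorem on iterated augmentations, and no earlier
quantifier elimination result. Its main step splits the domain into boundedly
many parts, on each of which the fibers of the relevant terms are nested.
Existential and modulo counting quantifiers are then removed by the same count.

\medskip\noindent
\emph{Keywords:} first-order logic, modulo counting, bounded expansion class,
quantifier elimination, model checking.
\end{abstract}

\section{Introduction}

A standard way to obtain an algorithmic meta-theorem is \emph{quantifier
elimination}: the input graph is enriched with precomputed information until
the property of interest can be read without quantifiers. Dvo\v r\'ak, Kr\'al',
and Thomas~\cite{DKT} used this method to show that model checking for
first-order logic (\FO) takes linear time on every class with bounded expansion,
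thereby extending the result of Seese~\cite{Seese} for bounded degree. Their
proof and that of Grohe and Kreutzer~\cite{GK} rely on low tree-depth colorings,
while the proof of Kazana and Segoufin~\cite{KS} relies on iterated transitive
fraternal augmentations. Both tools come from the structure theory of
Ne\v set\v ril and Ossona de Mendez~\cite{GradI,GradII}. See~\cite{Pil} for a
survey.

The same tools have been applied to logics that count. Toru\'nczyk~\cite{Tor}
treated aggregation in semirings by means of colorings, and Dreier and
Rossmanith~\cite{DR} decomposed counting terms by means of augmentations. For
nowhere dense classes, van Bergerem and Schweikardt~\cite{vBS} recently
answered counting queries after an almost linear preprocessing, using locality
and the splitter game.

The logic \FOM{} adds to \FO{} the quantifiers $\mexists{a}{b}y$, which read
``the number of $y$ such that \dots{} is $a$ modulo $b$''. Ne\v set\v ril,
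Ossona de Mendez, and Siebertz~\cite{NOS} proved that it admits linear-time
quantifier elimination on bounded expansion classes. To remove one modulo
counting quantifier, they compute a $p$-centered coloring, encode the
substructures induced by few colors in forests of bounded height, apply a normal
form for \FO{} on such forests, and count. The resulting formula is translated
back, and the theorem of~\cite{DKT} removes the ordinary quantifiers.

In this paper, we prove their theorem in full (Theorem~\ref{thm:main}), with
none of these results as a prerequisite. In particular, the \FO{} case is proved
along the way. The only graph-theoretic fact we need is that, for any two terms
$f(y)$ and $g(y)$, the domain splits into boundedly many parts on each of which
one of the two values determines the other (Lemma~\ref{lem:nest}). This follows
from the definition of bounded expansion by a short induction on the lengths of
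the terms.

Several ingredients have predecessors. The representation of edges by functions
is taken from~\cite{DG,DKT,KS}. The closest statement to Lemma~\ref{lem:nest}
that we know is \cite[Lemma~3.2]{KS}, which linearly orders the predecessors of
a vertex after sufficiently many augmentations, and so rests on the theorem that
augmentations stay sparse. The auxiliary graph in our proof consists of
fraternal edges in the sense of~\cite{GradI}. Bounding such edges through short
walks of small congestion is an idea from~\cite{Sparsity}, and
Lemma~\ref{lem:walks} is a form of the comparison made there between shallow
immersions and shallow topological minors. Reversed pointers, as in
Lemma~\ref{lem:section}, also occur in~\cite{DR}. Finally, storing truncated
counts at the nodes of a tree is the usual device for \FO~\cite{DKT,GK}, and
storing residues and subtracting those of some children is the idea of
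\cite[Lemma~2]{NOS}. Our contribution is the direct proof of
Lemma~\ref{lem:nest}, and the observation that this lemma provides a tree in
which the witnesses can be counted at once, with no translation of formulas and
no change to the graph.

\section{Preliminaries}

\subsection{Model Theory}

All structures and signatures are finite, and all graphs are simple. A map
$\alpha$ from the vertex set of a graph to itself is \emph{guided} if each
vertex $v$ is equal or adjacent to $\alpha(v)$. As in~\cite{NOS}, a \emph{guided
pointer structure} $\M$ is a graph $(M,E)$, called its Gaifman graph, together
with unary relations (\emph{marks}) and guided unary functions. If there are no
functions, $\M$ is a \emph{colored graph}. A \emph{guided expansion} of $\M$
adds marks and guided functions, and a \emph{monadic expansion} adds only marks.
Neither changes the Gaifman graph.

A \emph{word of length $k$} is a composition $\alpha_k\circ\dots\circ\alpha_1$
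of guided maps, given together with its factors. The word of length $0$ is the
identity. Every term contains exactly one variable and defines a word, whose
length does not depend on the structure.

The notation $\varphi(\bar x)$ means that $\bar x$ is a \emph{non-empty} tuple
of variables containing the free variables of $\varphi$. Thus a sentence is
given a dummy variable. (Some such convention is needed, since our signatures
have no atomic formula without variables.)

Algorithms run on a random access machine, with graphs given by adjacency lists
and functions by tables. Constants may depend on the class and on the formula.
Recall that duplicates can be removed from a list of pairs of vertices in linear
time, by bucket sort.

\subsection{Graph Theory}

We write $|H|$ and $\|H\|$ for the numbers of vertices and edges of a graph $H$.
We use the same definition of bounded expansion as~\cite{NOS}.

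\begin{definition}
A class $\Cc$ of graphs has \emph{bounded expansion} if there are positive
integers $d_1,d_2,\dots$ such that $\|H\|\le d_r|H|$ whenever some graph of
$\Cc$ contains, as a subgraph, a subdivision of $H$ in which every edge has
become a path of length at most $r$. A class of guided pointer structures has
bounded expansion if the class of its Gaifman graphs does.
\end{definition}

Suppose that $\|H'\|\le d|H'|$ for every subgraph $H'$ of a graph $H$.
Repeatedly delete a vertex of degree at most $2d$, directing its remaining edges
away from it. This takes linear time and gives the \emph{greedy orientation} of
$H$, whose out-degrees are at most $2d$. Coloring the vertices in the reverse
order gives a proper coloring with at most $2d+1$ colors~\cite{MB}.

In particular, orient a graph of $\Cc$ greedily and, for $1\le i\le 2d_1$, let
$e_i(v)$ be the $i$th out-neighbor of $v$, or $v$ if there is none. The maps
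$e_i$ are guided, and
\begin{equation}\label{eq:edge}
E(u,v)\quad\iff\quad u\ne v\ \wedge\ \bigvee_i\bigl(e_i(u)=v\ \vee\ e_i(v)=u\bigr).
\end{equation}

\section{Elimination of quantifiers}

The result we prove is \cite[Theorem~4]{NOS}.

\begin{theorem}\label{thm:main}
Let $\Cc$ be a bounded expansion class of guided pointer structures with
signature $\sigma$, and let $\varphi(\bar x)\in\FOM[\sigma]$. There are a
signature $\sigma'\supseteq\sigma$, a quantifier-free formula
$q(\bar x)\in\FO[\sigma']$, and a linear-time computable map $L$ sending each
$\M\in\Cc$ to a guided expansion $L(\M)$ with signature $\sigma'$, such that
\[
\M\models\varphi(\bar v)\quad\iff\quad L(\M)\models q(\bar v)
\]
for all $\M\in\Cc$ and $\bar v\in M^{|\bar x|}$. The class $\Cc'=L(\Cc)$ has
bounded expansion.
\end{theorem}

The last assertion is automatic, as $\Cc$ and $\Cc'$ have the same Gaifman
graphs. Linear-time model checking for \FOM{} follows by evaluating $q$. We also
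derive the relational form of the theorem, \cite[Corollary~2]{NOS}, again
without appeal to~\cite{DKT}.

\begin{corollary}\label{cor:exist}
Let $\Cc$ be a bounded expansion class of colored graphs, and let
$\varphi(\bar x)$ be an \FOM{} formula. There are an existential \FO{} formula
$\hat\varphi(\bar x)$ and a linear-time computable map sending each $G\in\Cc$ to
a monadic expansion $\hat G$, such that $G\models\varphi(\bar v)$ if and only if
$\hat G\models\hat\varphi(\bar v)$, for all tuples $\bar v$.
\end{corollary}

\subsection{Overview of the proof}

The proof is organized around the following notion.

\begin{definition}
Let $f$ and $g$ be maps defined on a set $Y$. We say that $f$ \emph{determines}
$g$ on $Y$ if $f(y)=f(y')$ implies $g(y)=g(y')$ for all $y,y'\in Y$. The two
maps are \emph{comparable} on $Y$ if one of them determines the other.
\end{definition}

Determination is transitive, and the identity determines every map. It can be
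tested in linear time, by writing $g(y)$ at position $f(y)$ of a table.

To remove an innermost quantifier, we have to count the $y$ satisfying a
quantifier-free formula $\rho(\bar x,y)$. By~\eqref{eq:edge}, we may assume that
$y$ interacts with $\bar x$ only through equalities $h(y)=t(\bar x)$ between
terms. In Section~\ref{sec:nest} we split the domain into boundedly many parts
on which these terms $h$ are pairwise comparable. On one part, their fibers form
a tree, and a tuple $\bar v$ names boundedly many nodes of this tree. In
Section~\ref{sec:count} we express the number of witnesses through the named
nodes and their ancestors, all of which can be reached from $\bar v$ by terms.
Section~\ref{sec:main} adds up the contributions of the parts.

From now on, $\Cc$ is a bounded expansion class with constants $d_1,d_2,\dots$.

\subsection{Making two words comparable}\label{sec:nest}

In this section, $G$ is the Gaifman graph of a member of $\Cc$. A \emph{walk} of
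length $\ell$ is a sequence $v_0,\dots,v_\ell$ in which consecutive vertices are
equal or adjacent. Its \emph{inner} vertices are the $v_i$ with $0<i<\ell$.

\begin{lemma}\label{lem:walks}
Let $r\ge1$ and let $H$ be a graph with $V(H)\subseteq V(G)$. Suppose that for
each edge of $H$ we have chosen a walk of length at most $r$ in $G$ between its
ends, and that each vertex of $G$ is an inner vertex of at most $r$ chosen
walks. Then $\|H\|\le(r+r^2d_r)\,|H|$.
\end{lemma}

\begin{proof}
Shorten each walk to a path. Discard the paths having an inner vertex in $V(H)$;
there are at most $r|H|$ of them. Each remaining path shares an inner vertex
with at most $(r-1)^2<r^2$ others, so we can greedily select at least a fraction
$1/r^2$ of them with pairwise disjoint interiors. The selected paths form a
subdivision of a graph with vertex set $V(H)$. Hence
$(\|H\|-r|H|)/r^2\le d_r|H|$.
\end{proof}

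\begin{lemma}\label{lem:nest}
For all $k,\ell\ge0$ there is a constant $c(k,\ell)$ such that, given $G$ and
words $f,g$ of lengths $k,\ell$, one can partition $V(G)$ in linear time into at
most $c(k,\ell)$ parts, on each of which $f$ and $g$ are comparable.
\end{lemma}

\begin{proof}
We use induction on $r=k+\ell$. If $k=0$ or $\ell=0$, one part suffices.
Otherwise, write $f=\alpha_k\circ\dots\circ\alpha_1$ and
$f_i=\alpha_i\circ\dots\circ\alpha_1$ for $0\le i\le k$, so that $f_i$
determines $f_{i+1}$. Define $g_0,\dots,g_\ell$ in the same way. Take the common
refinement of the partitions given by induction for the pairs $(f_{k-1},g)$ and
$(f,g_{\ell-1})$. It remains to split each part $Y$ on which $f$ and $g$ are not
yet comparable.

On such a part, $g$ does not determine $f_{k-1}$, for otherwise it would
determine $f$. So $f_{k-1}$ determines $g$. Symmetrically, $g_{\ell-1}$
determines $f$. By transitivity,
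\begin{equation}\label{eq:inner}
\text{each of }f_0,\dots,f_{k-1},g_0,\dots,g_{\ell-1}
\text{ determines both $f$ and $g$ on $Y$.}
\end{equation}
Let $H$ be the graph on $V(G)$ whose edges are the pairs $\{f(y),g(y)\}$ with
$y\in Y$ and $f(y)\ne g(y)$. For each edge, choose one such $y$, and with it the
walk
\[
f(y),\ f_{k-1}(y),\ \dots,\ f_1(y),\ y,\ g_1(y),\ \dots,\ g_{\ell-1}(y),\ g(y)
\]
of length $r$. By~\eqref{eq:inner}, two of these walks that agree at some inner
position have the same ends, and so belong to the same edge. As there are $r-1$
inner positions, each vertex is an inner vertex of fewer than $r$ chosen walks.
Thus Lemma~\ref{lem:walks} applies to every subgraph of $H$, and the greedy
orientation of $H$ has out-degrees at most $D=2(r+r^2d_r)$.

Number the out-neighbors of each vertex. Every $y\in Y$ satisfies exactly one of
the following $2D+1$ conditions, where $1\le i\le D$:
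\begin{itemize}
\item $f(y)=g(y)$;
\item $g(y)$ is the $i$th out-neighbor of $f(y)$;
\item $f(y)$ is the $i$th out-neighbor of $g(y)$.
\end{itemize}
Split $Y$ accordingly. Each condition makes one of $f(y),g(y)$ a function of the
other, so we may take $c(k,\ell)=(2D+1)\,c(k-1,\ell)\,c(k,\ell-1)$. There are
boundedly many recursive calls and parts, and each graph $H$ has at most $|G|$
edges. Hence the running time is linear.
\end{proof}

\subsection{Counting in nested fibers}\label{sec:count}

We first note that a word can be run backwards by another word. This is what
keeps all our new functions guided.

\begin{lemma}\label{lem:section}
Given a word $h$ of fixed length and a set $Y$ of vertices, one can compute in
linear time a word $s$ of the same length such that $s(z)\in Y$ and $h(s(z))=z$
for all $z\in h(Y)$.
\end{lemma}

\begin{proof}
Write $h=\alpha_k\circ\dots\circ\alpha_1$, and put $Y_0=Y$ and
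$Y_i=\alpha_i(Y_{i-1})$. Let $\beta_i$ send each $z\in Y_i$ to one of its
$\alpha_i$-preimages in $Y_{i-1}$, and fix all other vertices. Since adjacency
is symmetric, $\beta_i$ is guided. Take $s=\beta_1\circ\dots\circ\beta_k$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $b\ge1$, let $h_0(y),\dots,h_m(y)$ be terms with $h_0(y)=y$, and let $T$ be
a finite set of terms with variables in $\bar x$. Let $\rho(\bar x,y)$ be a
Boolean combination of atoms not containing $y$ and of atoms $h_i(y)=t(\bar x)$
with $t\in T$. There are quantifier-free formulas $\nu(\bar x)$ and
$\mu_a(\bar x)$ $(a\in\mathbb Z_b)$, in a fixed larger signature, with the
following property.

Given $\M\in\Cc$ and a set $Y\subseteq M$ on which $h_i$ determines $h_{i+1}$
for all $i<m$, one can compute in linear time a guided expansion $\M^+$ of $\M$
such that, for every tuple $\bar v$, the number
$N=|\{y\in Y:\M\models\rho(\bar v,y)\}|$ satisfies
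\[
N>0\iff\M^+\models\nu(\bar v)
\qquad\text{and}\qquad
N\equiv a\ (\mathrm{mod}\ b)\iff\M^+\models\mu_a(\bar v).
\]
\end{lemma}

\begin{proof}
\emph{The expansion.}
Consider the tree whose nodes are a root and the pairs $(i,z)$ with
$0\le i\le m$ and $z\in h_i(Y)$. For $y\in Y$, the parent of $(i,h_i(y))$ is
$(i+1,h_{i+1}(y))$ if $i<m$, and the root if $i=m$. This is well defined because
$h_i$ determines $h_{i+1}$. By a \emph{leaf} we mean a node $(0,y)$, which we
identify with $y\in Y$. Every node counts as its own ancestor and descendant.
Each node other than the root has a leaf among its descendants.

For a node $u$, let $w(u)$ be its number of descendant leaves and $\deg(u)$ its
number of children. Put $K=(m+1)|T|$, and define the \emph{label} of $u$ as
\[
\bigl(w(u)\bmod b,\ \min(\deg(u),K+1)\bigr).
\]
To obtain $\M^+$, record by marks on each $z\in M$, for each $i$, whether
$(i,z)$ is a node and, if so, its label. Record the label of the root on every
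element. Finally, for each $i$, add the factors of the word $s_i$ that
Lemma~\ref{lem:section} provides for $h_i$ and $Y$. All this takes linear time.

\medskip\noindent\emph{The count.}
Fix $\bar v$. Call a node \emph{named} if it has the form $(i,t(\bar v))$ with
$t\in T$, and \emph{active} if it is the root or an ancestor of a named node.
For an active node $u$, let $A(u)$ be the set of its active children, and let
$R(u)$ be the set of leaves whose nearest active ancestor is $u$. The sets
$R(u)$ partition $Y$. There are at most $K$ named nodes, so $|A(u)|\le K$.

Let $y\in R(u)$. The atom $h_i(y)=t(\bar v)$ holds if and only if
$(i,t(\bar v))$ is an ancestor of $y$. As named nodes are active, this happens
if and only if $(i,t(\bar v))$ is an ancestor of $u$. Call $u$ \emph{good} if
$\rho$ is true when its atoms containing $y$ are evaluated by this last
criterion and its other atoms are evaluated at $\bar v$. Then
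\begin{equation}\label{eq:sum}
N=\sum_{u\text{ good}}|R(u)|.
\end{equation}
The parent of an active node is active. Hence $R(u)$ consists of the leaves that
descend from $u$ but from no node of $A(u)$, and therefore
\begin{equation}\label{eq:cell}
\begin{gathered}
|R(u)|=w(u)-\sum_{u'\in A(u)}w(u'),\\
R(u)\ne\emptyset\quad\iff\quad u\text{ is a leaf or }\deg(u)>|A(u)|.
\end{gathered}
\end{equation}
Since $|A(u)|\le K$, the last inequality is unaffected by truncating $\deg(u)$
at $K+1$.

\medskip\noindent\emph{The formulas.}
If $(i,t(\bar v))$ is a node, then the leaf $s_i(t(\bar v))$ descends from it.
So the active nodes other than the root are exactly the pairs
\[
u_{t,i,j}=\bigl(j,\ h_j(s_i(t(\bar v)))\bigr),
\qquad t\in T,\quad 0\le i\le j\le m,\quad (i,t(\bar v))\text{ a node}.
\]
The marks on $t(\bar v)$ tell which triples $(t,i,j)$ occur. The node
$u_{t,i,j}$ is the named node $(i,t(\bar v))$ if $j=i$, and it is a leaf exactly
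if $j=0$. Its parent is $u_{t,i,j+1}$, or the root if $j=m$. Two triples give
the same node if and only if they have the same $j$ and their terms have equal
values. The label of $u_{t,i,j}$ is marked on the value of its term, and the
label of the root is marked on $v_1$.

Let $\Delta$ be the finite set consisting of the atoms of $\rho$ not containing
$y$, and of all equalities between, and marks on, the terms $x_1$, $t(\bar x)$,
and $h_j(s_i(t(\bar x)))$. We have just seen that the truth values of these
atoms at $\bar v$ in $\M^+$ specify the tree of active nodes, with its labels,
its leaves, and its good nodes. By~\eqref{eq:sum} and~\eqref{eq:cell}, they
specify $N\bmod b$ and whether $N>0$, by a rule that does not depend on $\M$,
$Y$, or $\bar v$. Let $\nu$ and $\mu_a$ be the Boolean combinations of $\Delta$
expressing this rule.
\end{proof}

\subsection{The main proof}\label{sec:main}

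\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $\varphi$, writing $\forall$ as $\neg\exists\neg$. Atomic
formulas need no work. For a Boolean combination, we superpose the expansions
obtained for the subformulas, keeping their new symbols distinct.

So let $\varphi(\bar x)$ be $\mexists{a}{b}y\,\rho(\bar x,y)$ or
$\exists y\,\rho(\bar x,y)$; in the second case put $b=1$. Guided expansions
preserve Gaifman graphs, so by induction we may assume that $\rho$ is
quantifier-free. After adding the functions $e_i$ and using~\eqref{eq:edge}, we
may also assume that $E$ does not occur in $\rho$. Each atom of $\rho$ then
either does not contain $y$, or contains no variable but $y$, or is an equality
$h(y)=t(\bar x)$. Let $T$ be the set of terms $t$ in the atoms of the third
kind, and let $F$ consist of the terms $h$ in these atoms and of the term $y$.

Given $\M$, apply Lemma~\ref{lem:nest} to every pair of terms of $F$ and take
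the common refinement. Refine it further by the truth values of the atoms of the
second kind. This gives a partition $Y_1,\dots,Y_c$ of $M$, where $c$ is
independent of $\M$ if we allow empty parts. On each part, determination is a
total quasi-order on $F$. So we can list $F$ as $h_0,\dots,h_m$, starting with
the term $y$, so that each term determines the next on this part. Choose such a
list for each non-empty part. The \emph{type} of the part is this list together
with the truth values of the atoms of the second kind.

The set of possible types is finite and independent of $\M$. Hence so is the set
$I$ of pairs $\iota=(j,\tau)$, where $1\le j\le c$ and $\tau$ is a possible
type. For such a pair, let $Y_\iota=Y_j$ if $Y_j$ has type $\tau$, and
$Y_\iota=\emptyset$ otherwise. Let $\rho_\iota$ be obtained from $\rho$ by
substituting the truth values given by $\tau$ for the atoms of the second kind.
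The sets $Y_\iota$ partition $M$, and $\rho$ agrees with $\rho_\iota$ for
$y\in Y_\iota$.

For each $\iota\in I$, apply Lemma~\ref{lem:count}, with fresh symbols, to the
list given by $\tau$, the formula $\rho_\iota$, and the set $Y_\iota$. The
resulting formulas $\nu^\iota$ and $\mu^\iota_a$ do not depend on $\M$. Let
$L(\M)$ be the superposition of the resulting expansions. It is computed by
boundedly many linear-time steps. The number of $y$ with
$\M\models\rho(\bar v,y)$ is the sum of the numbers of such $y$ in the sets
$Y_\iota$. Thus we may take
\[
q=\bigvee_{\iota\in I}\nu^\iota
\qquad\text{or}\qquad
q=\bigvee_{\substack{(a_\iota)\in\mathbb Z_b^I\\ \sum_\iota a_\iota=a}}\
\bigwedge_{\iota\in I}\mu^\iota_{a_\iota},
\]
according as the quantifier is $\exists$ or $\mexists{a}{b}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exist}]
Take $L$ and $q$ from Theorem~\ref{thm:main}, and add the functions $e_i$ to
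$L(G)$. Let $W$ be the set of words of length at most $2$ in the functions of
this structure. Let $H$ be the graph on $V(G)$ that joins $g(y)$ to $h(y)$
whenever they are distinct, for all $g,h\in W$ and all $y$. If $g$ and $h$ are
comparable on $Y$, then the elements of $Y$ contribute, for this pair, at most
$|X|$ edges inside any vertex set $X$. By Lemma~\ref{lem:nest}, the subgraphs of
$H$ therefore have bounded average degree, and we can compute in linear time a
proper coloring $\gamma$ of $H$ with boundedly many colors. So, for $g,h\in W$,
\begin{equation}\label{eq:color}
\gamma(g(y))=\gamma(h(y))\quad\Longrightarrow\quad g(y)=h(y).
\end{equation}
We claim that every function $f$ of $L(G)$ satisfies
\[
f(u)=v\quad\iff\quad\bigl(u=v\vee E(u,v)\bigr)\ \wedge\ \gamma(f(u))=\gamma(v).
\]
The forward direction holds because $f$ is guided. Conversely, if $v=u$ or
$v=e_i(u)$, apply~\eqref{eq:color} at $y=u$. Otherwise $u=e_i(v)$ for some $i$,
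and we apply~\eqref{eq:color} at $y=v$ to $f\circ e_i$ and the identity.

Let $\hat G$ carry the marks of $L(G)$, and marks recording $\gamma(u)$ and all
the $\gamma(f(u))$ at each vertex $u$. By the claim, $f(u)=v$ is expressed in
$\hat G$ by a quantifier-free formula. We obtain $\hat\varphi$ from $q$ by
introducing an existentially quantified variable for the value of each subterm.
\end{proof}

\section{Discussion}

Bounded expansion enters the proof only through~\eqref{eq:edge} and
Lemma~\ref{lem:nest}. Conversely, the conclusion of Lemma~\ref{lem:nest} implies
bounded expansion for any class in which all subgraphs $G'$ satisfy
$\|G'\|\le d|G'|$. Indeed, suppose that a graph of the class contains a
subdivision of $H$ with paths of length at most $r$, and direct each path. Let
$\alpha$ and $\beta$ move each subdivision vertex one step forward and one step
backward, respectively, and fix all other vertices. The words $\alpha^r$ and
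$\beta^r$ send a subdivision vertex to the two ends of its path. A part on which
they are comparable thus meets the interiors of at most $|H|$ paths. At most
$d|H|$ edges are not subdivided, so $\|H\|\le(d+c(r,r))\,|H|$. Hence, among
classes of bounded degeneracy, the nesting property of Lemma~\ref{lem:nest}
characterizes bounded expansion.

\end{document}
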